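\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dv}{\,\mathrm{d}v}

\begin{document}

\title[A short proof of the profile decomposition]{A short proof of the profile decomposition for Sobolev spaces on manifolds with bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a Riemannian manifold of bounded geometry. Skrzypczak and Tintarev showed that a bounded sequence in $H^{1,2}(M)$ has a subsequence which, up to a remainder vanishing in $L^p(M)$, $2<p<2^*$, is the sum of its weak limit and of \emph{elementary concentrations} whose profiles live on \emph{manifolds at infinity}. We give a short self-contained proof of this theorem, including the inequality of Plancherel type, the splitting of the $L^p$-norm, and the uniform unconditional convergence of the series. All centers of concentration are found at once, by sorting the balls of a uniform covering according to the local Sobolev norm. The proof needs no iterative extraction of profiles, no scalar products, no Brezis--Lieb lemma and no gluing theorem.
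\end{abstract}

\maketitle

\section{Introduction}

When an embedding of Banach spaces $X\hookrightarrow Z$ is not compact, a weakly convergent sequence in $X$ may stay away from its limit in the norm of $Z$. The discrepancy, considered modulo sequences that vanish in $Z$, is known as the \emph{defect of compactness}. A \emph{profile decomposition} writes it as a sum of \emph{elementary concentrations}, each obtained by moving a fixed function, the \emph{profile}, further and further away from the others.

For Sobolev embeddings such decompositions go back to Struwe \cite{Struwe} in the case of Palais--Smale sequences, and to Solimini \cite{Solimini}, G\'erard \cite{Gerard} and Jaffard \cite{Jaffard} in the case of general bounded sequences. A version for Hilbert spaces with a group of isometries is due to Schindler and Tintarev \cite{SchinTin}. It applies to $H^{1,2}(M)$ when the isometries of the manifold $M$ act cocompactly, see \cite{FiesTin}.

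Skrzypczak and Tintarev \cite{ST} replaced the symmetry assumption by bounded geometry. Their profiles are defined on limits of $M$ along sequences of points that escape to infinity. Their theorem, stated below as Theorem~\ref{thm:main}, was later used by Sandeep and Tintarev \cite{SanTin} to treat the critical exponent. The proof in \cite{ST} builds the limit manifolds by means of a gluing theorem and then removes almost maximal profiles one at a time. It relies on a vanishing lemma, on five lemmas about the norms and scalar products of the concentrations, and on the Brezis--Lieb lemma. The recent abstract criterion of Deng and Yang \cite{DY}, which allows several model spaces, also proceeds by successive subtraction.

In the present proof nothing is subtracted until the last step. We cover $M$ by balls of a fixed radius and sort them, for each $k$, by the local Sobolev norm of $u_k$. These norms are square summable, so outside a fixed number of balls their $p$-th powers have a small sum, uniformly in $k$. Grouping the sorted balls that stay at bounded distance from each other gives all the centers of concentration. The asymptotic assertions of the theorem then reduce to Rellich's theorem and weak lower semicontinuity on finitely many balls. The weak limit is simply the profile that belongs to a constant center.

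The ideas that we combine have appeared before. Sorting and grouping is the method applied to wavelet coefficients on $\R^N$ by Jaffard \cite{Jaffard} and by Bahouri, Cohen and Koch \cite{BCK}, and a similar device is used for isoperimetric clusters in \cite{NPST}. Recovering a limit manifold from limits of distances and of transition maps is the mechanism of Cheeger--Gromov compactness, cf.\ \cite{Hamilton}. Countable families of such limits occur for sets of finite perimeter in \cite{MFN}. For the adjustment of centers that makes a series of concentrations uniformly summable, compare Devillanova and Solimini \cite{DS}. The notions in the statement of the theorem are those of \cite{ST}. No result of these papers is used below. Apart from textbook facts on Sobolev spaces, we quote only the standard properties of bounded geometry listed in the Appendix.

Section 2 contains the lemma that selects the centers. Manifolds at infinity are constructed in Section 3. In Section 4 we define profiles and state the theorem. Two auxiliary lemmas are given in Section 5, and the theorem is proved in Section 6. Section 7 comments on the statement.

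\section{A selection lemma and preliminary discussion}

Throughout, $(M,g)$ is a connected non-compact Riemannian manifold of dimension $N\ge2$, with distance $d$ and open balls $B(x,r)$. We assume that it has \emph{bounded geometry}: the injectivity radius $r(M)$ is positive, and the curvature tensor and each of its covariant derivatives are bounded. The norm of $H^{1,2}(M)$ is $\|u\|=(\int_M(|du|^2+|u|^2)\dv_g)^{1/2}$. The letter $p$ denotes any exponent in $(2,2^*)$, where $2^*=2N/(N-2)$, or $2^*=\infty$ if $N=2$. We put $\N_0=\N\cup\{0\}$ and do not relabel subsequences.

Fix $\rho/2<\hat\rho<\rho<r(M)/8$ and a \emph{$\hat\rho$-discretization} $Y\subset M$. This means that distinct points of $Y$ are at distance at least $\hat\rho$ and that the balls $B(y,\hat\rho)$, $y\in Y$, cover $M$. Let $\Omega_r=\{\xi\in\R^N:|\xi|<r\}$, and let $e_y:\Omega_{r(M)}\to M$ be normal coordinates at $y\in Y$. Set
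\[
\Omega=\Omega_\rho,\qquad E=H^{1,2}(\Omega).
\]
Pullbacks by $e_y$ are considered on $\Omega$ unless stated otherwise. Fix a partition of unity $\{\chi_y\}_{y\in Y}$ as in (A3) of the Appendix, and for $f\in E$ define
\[
S_yf=\chi_y\cdot(f\circ e_y^{-1}),\quad\text{extended by zero outside }B(y,\rho).
\]
Then $u=\sum_{y\in Y}S_y(u\circ e_y)$. By (A1)--(A3), norms on $B(y,\rho)$ and on $\Omega$ are uniformly equivalent, the gradients of the $\chi_y$ are uniformly bounded, and the balls $B(y,\rho)$ have bounded overlap. Hence
\begin{gather}
\sum_{y\in Y}\|u\circ e_y\|_E^2\le C\|u\|^2,\qquad
\Big\|\sum_{y\in Y}S_yf_y\Big\|^2\le C\sum_{y\in Y}\|f_y\|_E^2,\label{eq:H}\\
\Big\|\sum_{y\in Y}S_yf_y\Big\|_{L^p(M)}^p\le C\sum_{y\in Y}\|f_y\|_{L^p(\Omega)}^p.\label{eq:L}
\end{gather}
Since $E\hookrightarrow L^p(\Omega)$ and $\ell^2\hookrightarrow\ell^p$, these inequalities also show that $H^{1,2}(M)\hookrightarrow L^p(M)$.

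\begin{defn}
For each $y\in Y$ fix an enumeration $y=y[0],y[1],\dots$ of $Y$ by non-decreasing distance from $y$. The \emph{trailing system} of a sequence $(y_k)$ in $Y$ consists of the sequences $y_{k;i}=y_k[i]$, $i\in\N_0$. Two sequences $(y_k)$ and $(y_k')$ are \emph{decoupled} if $d(y_k,y_k')\to\infty$.
\end{defn}

With $\nu(R)$ from (A2), we have for all $y$ and $i$
\begin{equation}\label{eq:trail}
d(y[i],y)<(2i+1)\rho,\qquad\text{and}\qquad d(y[i],y)<R\ \Longrightarrow\ i<\nu(R).
\end{equation}
The implication is immediate. For the inequality, note that $M$ is connected and unbounded, so it has points at distances $0,2\rho,\dots,2i\rho$ from $y$. Each of them is at distance less than $\rho$ from a point of $Y$, and these $i+1$ points of $Y$ are distinct.

Given sequences $(y_k^{(n)})_k$ in $Y$, $n\in\N_0$, we write
\[
y_k^\alpha=y^{(n)}_{k;i}\ \text{ for }\alpha=(n,i)\in\N_0^2,\qquad
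T_m=\{0,\dots,m\}^2,\qquad Y_k^m=\{y_k^\alpha:\alpha\in T_m\}.
\]
If the sequences are pairwise decoupled, then \eqref{eq:trail} shows that
\begin{equation}\label{eq:distinct}
\text{for each $m$ and all large $k$, the points $y_k^\alpha$, $\alpha\in T_m$, are distinct.}
\end{equation}

\begin{lem}[Selection lemma]\label{lem:select}
Let $o\in Y$, and let $a_k:Y\to[0,\infty)$ satisfy $\sum_{y}a_k(y)^2\le A$ for all $k$. Along a subsequence there are pairwise decoupled sequences $(y_k^{(n)})_k$ in $Y$, $n\in\N_0$, with $y_k^{(0)}=o$, such that
\[
\lim_{m\to\infty}\ \limsup_{k\to\infty}\ \sup_{y\in Y\setminus Y_k^m}a_k(y)=0.
\]
\end{lem}

\begin{proof}
Put $z_k^0=o$, and for $j\ge1$ let $z_k^j$ be a point of $Y\setminus\{z_k^0,\dots,z_k^{j-1}\}$ at which $a_k$ is largest. Then
\begin{equation}\label{eq:sort}
J\,a_k(y)^2\le\sum_{j=1}^Ja_k(z_k^j)^2\le A\qquad\text{for }y\in Y\setminus\{z_k^0,\dots,z_k^J\}.
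\end{equation}
Pass to a subsequence along which every $d(z_k^j,z_k^l)$ has a limit in $[0,\infty]$. Call $j$ and $l$ equivalent if this limit is finite. Let $0=j_0<j_1<\dots$ be the least elements of the equivalence classes, and put $y_k^{(n)}=z_k^{j_n}$. These sequences are pairwise decoupled. If there are only finitely many, append further ones, each having its $k$-th term at distance at least $k$ from the $k$-th terms of all its predecessors.

Every $(z_k^j)_k$ stays at bounded distance from some $(y_k^{(n)})_k$. By \eqref{eq:trail}, for each $J$ there is therefore an $m$ such that $z_k^0,\dots,z_k^J\in Y_k^m$ for all $k$. The sets $Y_k^m$ increase with $m$, so the lemma follows from \eqref{eq:sort}.
\end{proof}

\section{Manifolds at infinity}

Let $(y_k)$ be a sequence in $Y$. We write $e_{k,i}=e_{y_{k;i}}$ and $\psi_{ij,k}=e_{k,i}^{-1}\circ e_{k,j}$.

\begin{prop}\label{prop:limit}
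Along a subsequence there exist a complete Riemannian manifold $(M_\infty,\tilde g)$ of bounded geometry, coordinate maps $\varphi_i:\Omega\to U_i\subset M_\infty$, $i\in\N_0$, whose images cover $M_\infty$, and a smooth partition of unity $\{\tilde\chi_i\}_{i\in\N_0}$ with $\tilde\chi_i=0$ outside $U_i$, such that:
\begin{enumerate}
\item[(i)] $U_i$ meets $U_j$ if and only if the maps $\psi_{ij,k}$ are defined on $\Omega$ for large $k$ and converge in $C^\infty(\bar\Omega)$ to a map $\psi_{ij}$ with $\psi_{ij}(\Omega)\cap\Omega\ne\emptyset$. In that case $\varphi_i^{-1}\circ\varphi_j$ is the restriction of $\psi_{ij}$ to $\Omega\cap\psi_{ij}^{-1}(\Omega)$.
\item[(ii)] $e_{k,i}^*g\to\varphi_i^*\tilde g$ and $\chi_{y_{k;j}}\circ e_{k,i}\to\tilde\chi_j\circ\varphi_i$ in $C^\infty(\bar\Omega)$ for all $i,j$.
\end{enumerate}
\end{prop}

\begin{proof}
Use \eqref{eq:trail}, (A1), (A3) and the Arzel\`a--Ascoli theorem to choose a diagonal subsequence along which, for all $i,j$, the following limits exist: the uniform limit
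\[
\delta\big((i,\xi),(j,\eta)\big)=\lim_{k\to\infty}d\big(e_{k,i}(\xi),e_{k,j}(\eta)\big),\qquad\xi,\eta\in\Omega;
\]
the $C^\infty(\bar\Omega)$-limits of $e_{k,i}^*g$ and $\chi_{y_{k;j}}\circ e_{k,i}$; and, whenever $\delta((i,0),(j,0))<2\rho$, the $C^\infty(\bar\Omega)$-limit $\psi_{ij}$ of $\psi_{ij,k}$.

1. \emph{The manifold.} The function $\delta$ is a pseudometric on $\N_0\times\Omega$. Let $(M_\infty,\delta)$ be the metric space obtained by identifying points at distance zero, and let $\varphi_i(\xi)$ be the class of $(i,\xi)$. By \eqref{eq:bilip}, each $\varphi_i$ is bi-Lipschitz.

We claim that $U_i=\varphi_i(\Omega)$ is the open $\delta$-ball of radius $\rho$ about $\varphi_i(0)$. It lies in this ball because $\delta(\varphi_i(\xi),\varphi_i(0))=|\xi|$. Conversely, let $\delta(\varphi_j(\eta),\varphi_i(0))<\rho$. Then $\delta(\varphi_j(0),\varphi_i(0))<2\rho$, so $\psi_{ij}$ is defined, and $\xi=\psi_{ij}(\eta)$ satisfies $|\xi|=\lim d(e_{k,j}(\eta),y_{k;i})<\rho$. But whenever $\psi_{ij,k}(\eta)\to\xi\in\Omega$, inequality \eqref{eq:bilip} gives
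\[
d\big(e_{k,j}(\eta),e_{k,i}(\xi)\big)\le C|\psi_{ij,k}(\eta)-\xi|\to0,
\]
that is, $\varphi_j(\eta)=\varphi_i(\xi)$. This proves the claim and (i). Thus the metric space $M_\infty$ has a countable atlas with smooth transition maps, and it is a smooth manifold.

2. \emph{The metric tensor and the partition of unity.} For any function or covariant tensor $h$ on $M$ and large $k$,
\begin{equation}\label{eq:pull}
e_{k,j}^*h=\psi_{ij,k}^*\,e_{k,i}^*h\qquad\text{on a given compact subset of }\varphi_j^{-1}(U_i).
\end{equation}
Take $h=g$ or $h=\chi_{y_{k;l}}$ and let $k\to\infty$. We see that the limits in different charts agree on overlaps. They define $\tilde g$ and $\tilde\chi_l\ge0$ satisfying (ii), and $\tilde g$ is positive definite by (A1). By (A3), $\chi_y\le C\max\{\rho-d(\cdot,y),0\}$, so $\tilde\chi_l$ vanishes outside the ball $U_l$. By \eqref{eq:trail}, $B(y_{k;l},\rho)$ can meet $B(y_{k;i},\rho)$ only if $l<\nu_i:=\nu((2i+3)\rho)$. Hence the identity $\sum_l\chi_{y_{k;l}}\circ e_{k,i}=1$ involves a fixed finite set of indices, and in the limit $\sum_l\tilde\chi_l=1$ on $U_i$.

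3. \emph{Bounded geometry.} Each point $e_{k,i}(\xi)$ lies in some $B(y_{k;l},\hat\rho)$ with $l<\nu_i$, and one such $l$ occurs for infinitely many $k$. So every point of $M_\infty$ lies in some $\varphi_l(\bar\Omega_{\hat\rho})$. The tensors $\varphi_l^*\tilde g$ inherit the bounds (A1) on the larger ball $\Omega$. This bounds the curvature and its derivatives. By the geodesic equation and the inverse function theorem, it also shows that the exponential map at every point is defined, and is a diffeomorphism, on a ball of a fixed radius. In particular $M_\infty$ is complete.
\end{proof}

\begin{defn}
We call $(M_\infty,\tilde g)$ the \emph{manifold at infinity} generated by $(y_k)$ and its trailing system.
\end{defn}

Properties (i) and (ii) prescribe the transition maps and the metric in every chart, exactly as in \cite[Section 3]{ST}, so this is the manifold defined there. We also allow the constant sequence $y_k=o$. It gives $M_\infty=M$, $\tilde g=g$ and $\varphi_i=e_{o[i]}$.

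\section{Local and global profiles. Statement of the theorem}

Let $(u_k)$ be bounded in $H^{1,2}(M)$, and let $(y_k)$ generate $M_\infty$. By \eqref{eq:H}, along a diagonal subsequence
\[
u_k\circ e_{k,i}\rightharpoonup w_i\quad\text{in }E,\qquad i\in\N_0.
\]
By the Rellich--Kondrachov theorem the convergence is strong in $L^2(\Omega)$ and in $L^p(\Omega)$. The functions $w_i$ are the \emph{local profiles} of $(u_k)$ along $(y_k)$.

\begin{prop}\label{prop:profile}
There is a function $w\in H^{1,2}_{\mathrm{loc}}(M_\infty)$ such that $w\circ\varphi_i=w_i$ for all $i$.
\end{prop}

\begin{proof}
Let $D\subset\varphi_j^{-1}(U_i)$ be compact. For large $k$ the operators $f\mapsto f\circ\psi_{ij,k}$ from $L^2(\Omega)$ to $L^2(D)$ are uniformly bounded, by (A1) and a change of variables. They converge to $f\mapsto f\circ\psi_{ij}$ on $C(\bar\Omega)$, and hence on all of $L^2(\Omega)$. Letting $k\to\infty$ in \eqref{eq:pull} with $h=u_k$, we get $w_j=w_i\circ\psi_{ij}$ a.e.\ on $D$. So the functions $w_i\circ\varphi_i^{-1}$ agree a.e.\ on overlaps.
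\end{proof}

\begin{defn}
The function $w$ is the \emph{global profile} of $(u_k)$ along $(y_k)$. Its \emph{elementary concentration} is the sequence of functions on $M$ given by the locally finite sums
\[
W_k=\sum_{i\in\N_0}\chi_{y_{k;i}}\cdot\big(w\circ\varphi_i\circ e_{y_{k;i}}^{-1}\big)=\sum_{i\in\N_0}S_{y_{k;i}}w_i .
\]
\end{defn}

Objects generated by a sequence $(y_k^{(n)})_k$ carry the superscript $(n)$.

\begin{thm}[{\cite[Theorem 4.5]{ST}}]\label{thm:main}
Let $M$ and $Y$ be as in Section 2, and let $u_k\rightharpoonup w^{(0)}$ in $H^{1,2}(M)$. Along a subsequence there are sequences $(y_k^{(n)})_k$ in $Y$, $n\in\N$, which tend to infinity, satisfy $d(y_k^{(n)},y_k^{(l)})\to\infty$ for $n\ne l$, and generate manifolds at infinity $M_\infty^{(n)}$ and global profiles $w^{(n)}\in H^{1,2}(M_\infty^{(n)})$ with the following properties. The series $\sum_{n\in\N}W_k^{(n)}$ of the elementary concentrations converges in $H^{1,2}(M)$ unconditionally and uniformly in $k\in\N$, and for every $p\in(2,2^*)$
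\begin{gather}
u_k-w^{(0)}-\sum_{n\in\N}W_k^{(n)}\to0\quad\text{in }L^p(M),\label{eq:PD}\\
\|w^{(0)}\|^2+\sum_{n\in\N}\|w^{(n)}\|^2_{H^{1,2}(M_\infty^{(n)})}\le\liminf_{k\to\infty}\|u_k\|^2,\label{eq:Pl}\\
\int_M|u_k|^p\dv_g\to\int_M|w^{(0)}|^p\dv_g+\sum_{n\in\N}\int_{M_\infty^{(n)}}|w^{(n)}|^p\dv_{\tilde g^{(n)}}.\label{eq:BL}
\end{gather}
\end{thm}

Some or all of the profiles may be zero. Uniform unconditional convergence means that the sums $\sum_{n\in\Lambda}W_k^{(n)}$ over finite sets $\Lambda\subset\{n:n>m\}$ tend to zero in norm as $m\to\infty$, uniformly in $k$ and $\Lambda$.

\section{Two auxiliary statements}

The first lemma concerns a single ball.

\begin{lem}\label{lem:local}
Let $w$ be the global profile of $(u_k)$ along $(y_k)$. For each $i$,
\begin{align*}
\lim_{k\to\infty}\int_M\chi_{y_{k;i}}|u_k|^p\dv_g&=\int_{M_\infty}\tilde\chi_i|w|^p\dv_{\tilde g},\\
\liminf_{k\to\infty}\int_M\chi_{y_{k;i}}\big(|du_k|^2+|u_k|^2\big)\dv_g&\ge\int_{M_\infty}\tilde\chi_i\big(|dw|^2+|w|^2\big)\dv_{\tilde g}.
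\end{align*}
\end{lem}

\begin{proof}
Write the integrals over $\Omega$, using the coordinates $e_{k,i}$ and $\varphi_i$. The coefficients converge uniformly by Proposition~\ref{prop:limit}(ii), and $u_k\circ e_{k,i}$ is bounded in $E$. So we may replace the coefficients by their limits, with an error $o(1)$. The first relation now follows from the strong convergence $u_k\circ e_{k,i}\to w_i$ in $L^p(\Omega)$. The second is the weak lower semicontinuity of a bounded nonnegative quadratic form on $E$.
\end{proof}

The second lemma gives convergence of the series.

\begin{lem}\label{lem:sum}
Let $(y_k^{(n)})_k$, $n\in\N_0$, be pairwise decoupled sequences in $Y$, and let $f_\alpha\in E$, $\alpha\in\N_0^2$, satisfy $\sum_\alpha\|f_\alpha\|_E^2<\infty$. After changing finitely many terms of each sequence with $n\ge1$, we have
\[
\sigma_m:=\sup\Big\{\Big\|\sum_{\alpha\in\Lambda}S_{y_k^\alpha}f_\alpha\Big\|:\ k\in\N,\ \Lambda\subset\N_0^2\setminus T_m\text{ finite}\Big\}\to0\quad\text{as }m\to\infty.
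\]
\end{lem}

\begin{proof}
Choose $I_n$ with $\sum_{i>I_n}\|f_{(n,i)}\|_E^2\le4^{-n}$, and consider the balls $B_k^{(n)}=B(y_k^{(n)},(2I_n+1)\rho)$. Take $n=1,2,\dots$ in turn. By decoupling, $B_k^{(n)}$ meets $B_k^{(0)}\cup\dots\cup B_k^{(n-1)}$ for only finitely many $k$. For those $k$, move $y_k^{(n)}$ so far away in $Y$ that it does not. In the end the balls $B_k^{(n)}$, $n\in\N_0$, are pairwise disjoint for \emph{every} $k$.

Split $\N_0^2$ into the sets
\[
P_{-1}=\{(n,i):n\in\N_0,\ i\le I_n\}\qquad\text{and}\qquad P_l=\{(l,i):i>I_l\},\quad l\in\N_0.
\]
For every $k$ the map $\alpha\mapsto y_k^\alpha$ is injective on each of them. On $P_{-1}$ this holds because $y^{(n)}_{k;i}\in B_k^{(n)}$ for $i\le I_n$, by \eqref{eq:trail}. The triangle inequality and \eqref{eq:H} therefore give
\[
\sigma_m\le C\sum_{l=-1}^\infty\Big(\sum_{\alpha\in P_l\setminus T_m}\|f_\alpha\|_E^2\Big)^{1/2}.
\]
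Each term tends to zero as $m\to\infty$, and the term with index $l\ge0$ is at most $2^{-l}$. Hence $\sigma_m\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\emph{Step 1. Centers and profiles.} Put $a_k(y)=\|u_k\circ e_y\|_E$. By \eqref{eq:H}, $\sum_ya_k(y)^2\le A$ with $A$ independent of $k$. Fix $o\in Y$ and let $(y_k^{(n)})_k$, $n\in\N_0$, be given by Lemma~\ref{lem:select}. Those with $n\ge1$ tend to infinity, being decoupled from $y_k^{(0)}=o$. By Propositions~\ref{prop:limit} and~\ref{prop:profile}, along a diagonal subsequence each of these sequences generates a manifold $M_\infty^{(n)}$ and a global profile. For $n=0$ the manifold is $M$, the profile is the weak limit $w^{(0)}$, and $W_k^{(0)}=\sum_y\chi_yw^{(0)}=w^{(0)}$. The subsequence is now fixed, and it does not depend on $p$.

For $\alpha=(n,i)$ put $w_\alpha=w^{(n)}\circ\varphi_i^{(n)}$, so that $u_k\circ e_{y_k^\alpha}\to w_\alpha$ weakly in $E$ and strongly in $L^p(\Omega)$. Since $\|u_k\circ e_y\|_{L^p(\Omega)}\le Ca_k(y)$ and
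\[
\sum_{y\in Y\setminus Y_k^m}a_k(y)^p\le A\sup_{y\in Y\setminus Y_k^m}a_k(y)^{p-2},
\]
Lemma~\ref{lem:select} gives
\begin{equation}\label{eq:tail}
\varepsilon_m:=\limsup_{k\to\infty}\sum_{y\in Y\setminus Y_k^m}\|u_k\circ e_y\|_{L^p(\Omega)}^p\to0\quad\text{as }m\to\infty.
\end{equation}

\emph{Step 2. The norms.} By \eqref{eq:distinct}, for fixed $m$ and large $k$,
\begin{equation}\label{eq:one}
1=\sum_{\alpha\in T_m}\chi_{y_k^\alpha}+\sum_{y\in Y\setminus Y_k^m}\chi_y.
\end{equation}
Multiply \eqref{eq:one} by $|du_k|^2+|u_k|^2$, integrate, and drop the second sum. Lemma~\ref{lem:local} gives
\[
\liminf_{k\to\infty}\|u_k\|^2\ge\sum_{(n,i)\in T_m}\int_{M_\infty^{(n)}}\tilde\chi_i^{(n)}\big(|dw^{(n)}|^2+|w^{(n)}|^2\big)\dv_{\tilde g^{(n)}}.
\]
Letting $m\to\infty$ we obtain \eqref{eq:Pl}. In particular $w^{(n)}\in H^{1,2}(M_\infty^{(n)})$, by (A4).

Now multiply \eqref{eq:one} by $|u_k|^p$ and integrate. By Lemma~\ref{lem:local} and \eqref{eq:tail}, the upper and lower limits of $\int_M|u_k|^p\dv_g$ both lie in $[L_m,L_m+C\varepsilon_m]$, where
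\[
L_m=\sum_{(n,i)\in T_m}\int_{M_\infty^{(n)}}\tilde\chi_i^{(n)}|w^{(n)}|^p\dv_{\tilde g^{(n)}}.
\]
Letting $m\to\infty$ we obtain \eqref{eq:BL}.

\emph{Step 3. The series.} By \eqref{eq:distinct} and weak lower semicontinuity, $\sum_{\alpha\in T_m}\|w_\alpha\|_E^2\le A$ for all $m$. So we may apply Lemma~\ref{lem:sum} with $f_\alpha=w_\alpha$. Each limit in $k$ considered so far involves only finitely many of the sequences $(y_k^{(n)})_k$. Changing finitely many terms of each therefore affects neither the decoupling, nor the manifolds and profiles, nor \eqref{eq:tail}.

The double series $\sum_\alpha S_{y_k^\alpha}w_\alpha$ now converges in $H^{1,2}(M)$ unconditionally and uniformly in $k$. Its row sums are the $W_k^{(n)}$. Thus $\|\sum_{n\in\Lambda}W_k^{(n)}\|\le\sigma_m$ for all $k$ and all finite $\Lambda\subset\{n:n>m\}$, which is the asserted convergence. Likewise
\begin{equation}\label{eq:trunc}
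\Big\|\sum_{n\in\N_0}W_k^{(n)}-\sum_{\alpha\in T_m}S_{y_k^\alpha}w_\alpha\Big\|\le\sigma_m\qquad\text{for all }k.
\end{equation}

\emph{Step 4. The remainder.} Multiplying \eqref{eq:one} by $u_k$, we have for large $k$
\[
u_k-\sum_{\alpha\in T_m}S_{y_k^\alpha}w_\alpha=\sum_{\alpha\in T_m}S_{y_k^\alpha}\big(u_k\circ e_{y_k^\alpha}-w_\alpha\big)+\sum_{y\in Y\setminus Y_k^m}S_y(u_k\circ e_y).
\]
The first sum on the right has finitely many terms, and each tends to zero in $L^p(M)$. The second is estimated by \eqref{eq:L} and \eqref{eq:tail}. Together with \eqref{eq:trunc} and $H^{1,2}(M)\hookrightarrow L^p(M)$, this gives
\[
\limsup_{k\to\infty}\Big\|u_k-\sum_{n\in\N_0}W_k^{(n)}\Big\|_{L^p(M)}\le C\big(\varepsilon_m^{1/p}+\sigma_m\big).
\]
The right-hand side tends to zero as $m\to\infty$. Since $W_k^{(0)}=w^{(0)}$, this proves \eqref{eq:PD} and the theorem.\hfill$\Box$

\section{Comments on the statement}

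In \cite[Section 6, Step 4]{ST} the convergence of the series is deduced from a diagonal extraction, whose $m$-th term separates the first $m$ concentrations. For arbitrarily given centers, extraction alone does not control the remaining ones. This is why centers are moved in Lemma~\ref{lem:sum}.

\begin{example}
Let $M=\R^2$ and $Y=\hat\rho\Z^2$, with translation invariant coordinates and enumerations. Fix $z\in Y\setminus\{0\}$ and $0\ne w\in C_c^\infty(\R^2)$, and put $u_k=\sum_{n\le k}n^{-1}w(\cdot-nkz)$. This sequence is bounded in $H^{1,2}(\R^2)$. Take $y_k^{(n)}=nkz$ for $n\le k$ and $y_k^{(n)}=0$ for $n>k$. These sequences are pairwise decoupled and have the profiles $w/n$. Yet $\sum_nW_k^{(n)}=\sum_nn^{-1}w(\cdot-y_k^{(n)})$ diverges for every $k$.
\end{example}

\begin{rem}
In \cite{ST} the terms of each sequence $(y_k^{(n)})_k$, $n\ge1$, are required to be distinct. This is easily arranged. The sequences tend to infinity, so after a diagonal extraction in Step 1 each is injective from some index on. After discarding every second index, each also omits infinitely many points of $Y$. In the proof of Lemma~\ref{lem:sum} one then replaces a sufficiently long initial segment by distinct omitted points, which can be taken arbitrarily far away.
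\end{rem}

\begin{rem}
One may cut off the profiles on $M_\infty^{(n)}$ rather than on $M$, that is, replace $S_{y_k^\alpha}w_\alpha$ by $(\tilde\chi_i^{(n)}w^{(n)})\circ\varphi_i^{(n)}\circ e_{y_k^\alpha}^{-1}$. The functions $\tilde\chi_i^{(n)}\circ\varphi_i^{(n)}$ vanish on $\partial\Omega$ and obey the same bounds as $\chi_y\circ e_y$, so the estimate in Lemma~\ref{lem:sum} holds for the new terms. For each $\alpha$ the old and new terms differ by $o(1)$ in $H^{1,2}(M)$, by Proposition~\ref{prop:limit}(ii). Hence the two series differ by $o(1)$ as well, and Theorem~\ref{thm:main} holds for either.
\end{rem}

\section{Appendix}

We list the standard facts used above. A family is called bounded in $C^\infty$ if the derivatives of each order are uniformly bounded.

\smallskip
\noindent\textbf{(A1)} \emph{For each $r<r(M)$, the coefficients of $e_y^*g$ and of its inverse are bounded in $C^\infty(\Omega_r)$, uniformly in $y$. The maps $e_y^{-1}\circ e_z:\Omega\to\Omega_{3\rho}$ with $d(y,z)<2\rho$ are bounded in $C^\infty(\Omega)$, uniformly in $y$ and $z$.}

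See \cite{Eich}, \cite[Appendix 1]{Shubin} and \cite{GS}. A shortest curve between two points of $B(y,\rho)$ stays in $B(y,2\rho)$, so it follows that
\begin{equation}\label{eq:bilip}
C^{-1}|\xi-\eta|\le d\big(e_y(\xi),e_y(\eta)\big)\le C|\xi-\eta|,\qquad\xi,\eta\in\Omega,\ y\in Y.
\end{equation}

\smallskip
\noindent\textbf{(A2)} \emph{For each $R$ there is $\nu(R)<\infty$ such that every ball of radius $R$ contains at most $\nu(R)$ points of $Y$.}

Indeed, the balls $B(y,\hat\rho/2)$ are disjoint, and their volumes are bounded below by (A1). The volumes of balls of radius $R+\rho$ are bounded above by Bishop's comparison theorem.

\smallskip
\noindent\textbf{(A3)} \emph{There are nonnegative functions $\chi_y\in C_c^\infty(B(y,\rho))$ with $\sum_{y\in Y}\chi_y=1$ such that the family $\{\chi_y\circ e_y\}$ is bounded in $C^\infty(\Omega)$.}

For instance, take $0\le\theta\in C_c^\infty(\Omega)$ equal to $1$ on $\Omega_{\hat\rho}$, and divide $\theta\circ e_y^{-1}$ by $\sum_z\theta\circ e_z^{-1}$. Any family as in (A3) may be used in the paper. By (A1), the functions $\chi_y$ are uniformly Lipschitz on $M$, and the family $\{\chi_z\circ e_y\}_{y,z\in Y}$ is bounded in $C^\infty(\Omega)$.

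\smallskip
\noindent\textbf{(A4)} \emph{On a complete Riemannian manifold, the completion $H^{1,2}$ of $C_c^\infty$ consists of all $u\in L^2$ whose weak differential is in $L^2$.}

See \cite[Chapter 3]{Hebey}.

\end{document}
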